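\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{o}}

\begin{document}

\title{A note on \\ the structure of consistent multi-time equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note treats consistent multi-time equations for any number of
particles. Each partial Hamiltonian may be an elliptic operator of any order
in the position of its own particle, with Hermitian principal symbol. Its
coefficients may depend on all particles and couple all spins. We prove four
statements: (1) On the full configuration space-time, a gauge transformation
makes each equation independent of the coordinates of the other particles,
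even for non-Hermitian potentials. This proves the no-interaction conjecture
of Petrat and Tumulka on that domain, where it had been regarded as refuted.
(2) A Hermitian system is then a direct sum of tensor products of
one-particle systems. (3) Both conclusions hold on space-like configurations
if the system is translation invariant, or analytic, or Hermitian and
asymptotically free. With spin coupling, the absence of interaction was
known for two Dirac particles under Poincar\'e invariance. (4) Without an
additional assumption, the conjecture is false on space-like configurations.
\end{abstract}

In the multi-time formalism, introduced by Dirac [1] and taken up again in
[4,5], the state of $n$ particles is a function $\phi(x_1,\ldots,x_n)$ of
points $x_j=(t_j,\bx_j)\in\R^4$. Its domain is either $\R^{4n}$ or the set of
space-like configurations
\[
\cS=\{x\in\R^{4n}:\ |t_j-t_k|<|\bx_j-\bx_k|\ \text{for all }j\neq k\},
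\]
and it obeys one equation for each particle,
\begin{equation}
L_j\phi=0,\qquad L_j=\partial_{t_j}+iH_j .
\label{sys}
\end{equation}
The system is called \emph{consistent} if the integrability condition [2,5]
\begin{equation}
[L_j,L_k]=0\qquad(j\neq k)
\label{cc}
\end{equation}
holds throughout the domain as an identity of differential operators.

Sanayei [6] objected that the formalism leaves out non-Hermitian systems, is
not compatible with arbitrary direct sums, and excludes interaction. His
argument for the last point does not consider sharing the interaction among
the $H_j$. Petrat and Tumulka [5] allowed such sharing, with
$H_j=H_j^0+V_j(x_1,\ldots,x_n)$ and free Hamiltonians of order at most two.
They showed that consistent potentials without spin coupling are gauge
equivalent to external ones, and conjectured that potentials never produce
interaction. Deckert and Nickel [7] admitted spin coupling. They called a
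system non-interacting if a unitary gauge transformation makes each $V_j$ a
function of $x_j$ alone, and we understand the conjecture in this sense. They
proved it for two Dirac particles with Hermitian, Poincar\'e-invariant
potentials, and left $n>2$ open. They also proposed a counterexample without
Lorentz invariance (see also the review [8]). We shall see that this example
is in fact non-interacting.

We work in the following setting. The function $\phi$ takes values in a
finite-dimensional complex Hilbert space $E$, which carries all spins and
internal indices. The partial Hamiltonians are
\begin{equation}
H_j=\sum_{|I|\le\ell_j}h_{jI}(x_1,\ldots,x_n)\,(-i\partial_{\bx_j})^I,
\qquad \ell_j\geq1,
\label{ham}
\end{equation}
where $I$ is a multi-index and the $h_{jI}$ are smooth functions with values
in $\mathrm{End}(E)$. We call $H_j$ \emph{admissible} if its principal symbol
$\sigma_j(x,p)=\sum_{|I|=\ell_j}h_{jI}(x)p^I$ is Hermitian and invertible for
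all $x$ and all $p\in\R^3\setminus\{0\}$. Schr\"odinger, Pauli, Weyl and
Dirac operators with arbitrary complex matrix potentials are admissible. The
leading coefficients may also depend on the other particles.

We call $H_j$ \emph{Hermitian} if it equals its formal adjoint. A \emph{gauge
transformation} is a smooth map $G$ from the domain to $\mathrm{GL}(E)$. It
acts by $\tilde\phi=G^{-1}\phi$ and
$G^{-1}L_jG=\partial_{t_j}+i\tilde H_j$. A system is \emph{separated} if, for
every $j$, the coefficients of its $j$-th Hamiltonian are functions of $x_j$
alone.

Our purpose is to prove the following four points. In (i)--(iii), $n$ is
arbitrary, the $H_j$ are admissible, and the system is consistent on the
stated domain.

\begin{itemize}
\item[(i)] \emph{Let the domain be a product of $n$ open convex subsets of
$\R^4$, for instance $\R^{4n}$. Then some gauge transformation $G$ separates
the system.}

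\item[(ii)] \emph{If moreover the $H_j$ are Hermitian, then $G$ can be taken
unitary, and there is an orthogonal decomposition, independent of $x$, such
that}
\begin{equation}
E=\bigoplus_\lambda E_1^\lambda\otimes\cdots\otimes E_n^\lambda,\qquad
\tilde H_j=\bigoplus_\lambda
1\otimes\cdots\otimes H_j^\lambda\otimes\cdots\otimes1 .
\label{sum}
\end{equation}
\emph{Here $H_j^\lambda$ is a one-particle Hamiltonian acting on
$E_j^\lambda$-valued functions of $x_j$.}

\item[(iii)] \emph{Let the domain be $\cS$, and assume one of the following:}
\begin{itemize}
\item[(a)] \emph{the coefficients are invariant under the translations
$(x_1,\ldots,x_n)\mapsto(x_1+a,\ldots,x_n+a)$, $a\in\R^4$;}
\item[(b)] \emph{the coefficients are real-analytic on $\cS$;}
\item[(c)] \emph{each $H_j$ is Hermitian, and its coefficients approach, with
all their $x_j$-derivatives, those of an admissible constant-coefficient
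operator of order $\ell_j$ when all distances $|\bx_k-\bx_l|$ tend to
infinity at bounded times.}
\end{itemize}
\emph{Then the system is gauge equivalent to the restriction of a separated
system that is consistent on all of $\R^{4n}$. If the $H_j$ are Hermitian,
the gauge transformation can be taken unitary and \eqref{sum} holds.}

\item[(iv)] \emph{For every sufficiently large $n$, there is a system of $n$
Dirac equations with smooth, bounded, Hermitian potentials that is consistent
on $\cS$ and is not separated by any gauge transformation on $\cS$.}
\end{itemize}

Reading \eqref{cc} as the flatness of a connection over the $n$ time axes is
an idea of [5]. The new step here is to extract from the equations a
connection in all $4n$ directions. We then use two standard tools: the radial
(Fock--Schwinger) gauge, and a monodromy argument of the kind used for Killing
fields in [3].

\medskip
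First, we construct this connection, on an arbitrary open domain, and deduce
(i). Write $\partial_{j\mu}=\partial/\partial x_j^\mu$ for $\mu=0,\ldots,3$.
We claim that there are smooth matrix functions $A_{j\mu}$ and $C_{jI}$ such
that, with $\nabla_{j\mu}=\partial_{j\mu}+A_{j\mu}$ and
$\nabla_j^I=\nabla_{j1}^{I_1}\nabla_{j2}^{I_2}\nabla_{j3}^{I_3}$,
\begin{gather}
L_j=\nabla_{j0}+\sum_{|I|\le\ell_j}C_{jI}\nabla_j^I ,
\label{exp}\\
[\nabla_{k\nu},\nabla_{j\mu}]=0,\qquad[\nabla_{k\nu},C_{jI}]=0
\qquad(k\neq j).
\label{mix}
\end{gather}

Let $\cA_j$ be the unital algebra of operators generated by $L_j$ and the
coordinates $x_j^1,x_j^2,x_j^3$. By \eqref{cc} and \eqref{ham}, $\cA_j$
commutes with $\cA_k$ for $k\neq j$. It therefore suffices to find
$\nabla_{j\mu}$ and $C_{jI}$ inside $\cA_j$, or inside enlargements of these
algebras that still commute.

Fix $j$ and omit it from the notation. The maps $\delta_aX=[X,x^a]$,
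$a=1,2,3$, preserve $\cA$. With $\kappa=i(-i)^\ell$ one has
$\delta^IL=\kappa\,I!\,h_I$ for $|I|=\ell$. Thus $\cA$ contains the leading
coefficients $h_I$, which are Hermitian. It also contains the first-order
operators
\[
Y_J=\kappa^{-1}\delta^JL=\sum_\mu b_J^\mu\,\partial_\mu+(\text{order zero}),
\qquad|J|=\ell-1,
\]
where $b_J^a=\partial_p^J\partial_{p_a}\sigma$. If $\ell=1$, the index $\mu$
runs over $0,\ldots,3$ and $b_J^0=1$. If $\ell\ge2$, it runs over $1,2,3$
only. We keep these ranges up to \eqref{nabla}.

Let $W$ run through all products of at most $(\dim E)^2$ leading
coefficients, including the empty product. At each point $x$, their values
span the $*$-algebra $\mathcal B_x$ generated by the leading coefficients at
$x$. We show that, for vectors $u_\mu\in E$,
\begin{equation}
\sum_\mu b_J^\mu(x)\,W(x)\,u_\mu=0\ \text{ for all }J,W
\quad\Longrightarrow\quad u_\mu=0\ \text{ for all }\mu .
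\label{inj}
\end{equation}
The space $E$ is an orthogonal sum of irreducible $\mathcal B_x$-invariant
subspaces, so for this purpose we may assume that it is irreducible. Then
$\mathcal B_x=\mathrm{End}(E)$ by Burnside's theorem, and we may replace
$W(x)$ by any $|\xi\rangle\langle\eta|$. As $\xi$ is arbitrary, this gives
$\sum_\mu c_\mu b_J^\mu=0$ for all $J$, where
$c_\mu=\langle\eta,u_\mu\rangle$. It remains to show that such a relation
forces $c=0$. Since the $b_J^\mu$ are Hermitian, we may take $c$ real. Let
$\mathbf c$ be its spatial part.

If $\ell\ge2$, the polynomial $\mathbf c\cdot\partial_p\sigma$ is homogeneous
of degree $\ell-1$, and all its derivatives of that order vanish. Hence it is
zero. Euler's identity at $p=\mathbf c$ gives $\sigma(\mathbf c)=0$, so
$\mathbf c=0$. If $\ell=1$, the relation reads $\sigma(\mathbf c)=-c_0$. For
$\mathbf c\ne0$, the matrices $\sigma(\pm\mathbf c)$ would be nonzero scalars
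of opposite signs. This is impossible, because the number of positive
eigenvalues of $\sigma$ is constant on the connected set
$\R^3\setminus\{0\}$. So $\mathbf c=0$ and $c_0=0$. This proves \eqref{inj}.

Now list the operators $Y_JW$ as
$X_r=\sum_\mu e_r^\mu\partial_\mu+(\text{order zero})$, so that each
$e_r^\mu$ is a product $b_J^\mu W$. By \eqref{inj}, the block matrix
$\Gamma^{\mu\nu}=\sum_r(e_r^\mu)^\dagger e_r^\nu$ is positive definite at
every point. We define
\begin{equation}
\nabla_\mu=\sum_{\nu,r}(\Gamma^{-1})_{\mu\nu}\,(e_r^\nu)^\dagger X_r
=\partial_\mu+A_\mu .
\label{nabla}
\end{equation}
The $X_r$, the $(e_r^\nu)^\dagger$ and the blocks of $\Gamma$ lie in $\cA$. An
operator that commutes with all blocks of $\Gamma$ also commutes with those of
$\Gamma^{-1}$. We may therefore adjoin the latter to $\cA$, for one particle
after another, and the enlarged algebras still commute. After this
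enlargement, $\nabla_\mu\in\cA$.

Suppose that $X\in\cA$ is a spatial differential operator of order $l\geq1$,
possibly plus $\partial_0$. Then $X-\sum_{|I|=l}(\delta^IX/I!)\nabla^I$ has
lower spatial order, and the matrix functions $\delta^IX/I!$ lie in $\cA$.
Starting from $L$ and repeating this reduction, we reach an element
$\partial_0+A_0$ of $\cA$. For $\ell\geq2$ we take it as the missing
$\nabla_0$.

If $H$ is Hermitian, then $L^\dagger=-L$ and $\cA$ is closed under formal
adjoints. In that case we replace each $\nabla_\mu$ by
$\frac12(\nabla_\mu-\nabla_\mu^\dagger)$, which makes $A_\mu$ anti-Hermitian.
Finally, the same reduction applied to $L-\nabla_0$ gives \eqref{exp} with
$C_I\in\cA$. The claim is proved. Note that $A_{j\mu}$ and $C_{jI}$ are fixed
rational expressions, with nonvanishing denominators, in the real and
imaginary parts of the coefficients of $H_j$ and finitely many of their
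$x_j$-derivatives.

To obtain (i), fix a point $o$ of the product domain and put $y_k=x_k-o_k$.
Let $G(x)$ be the parallel transport of $\nabla$ along the segment from $o$ to
$x$. By \eqref{mix}, the pullback of $\nabla$ under
\[
[0,1]^n\ni(s_1,\ldots,s_n)\mapsto(o_1+s_1y_1,\ldots,o_n+s_ny_n)
\]
is flat. Hence $G$ is parallel in every direction of this cube, which means
that
\begin{equation}
G^{-1}(y_k^\nu\nabla_{k\nu})\,G=y_k^\nu\partial_{k\nu}
\qquad\text{for each }k.
\label{rad}
\end{equation}
From here on, repeated Greek indices are summed. For $j\neq k$, the operator
$y_k^\nu\nabla_{k\nu}$ commutes with $\nabla_{j\mu}$ and $C_{jI}$. By
\eqref{rad}, $y_k^\nu\partial_{k\nu}$ therefore annihilates the functions
\begin{equation}
\tilde A_{j\mu}=G^{-1}A_{j\mu}G+G^{-1}(\partial_{j\mu}G),\qquad
\tilde C_{jI}=G^{-1}C_{jI}G .
\label{data}
\end{equation}
As functions of $x_k$, they are thus constant on the rays from $o_k$. Being
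continuous at $o_k$, they do not depend on $x_k$. In view of \eqref{exp}, this
proves (i). We call \eqref{data} the \emph{radial data} of particle $j$ at
$o$.

For Dirac particles a connection can be written down directly. Let
$E=(\mathbb C^4)^{\otimes n}$, $\alpha_j^\mu=\gamma_j^0\gamma_j^\mu$ and
$L_j=\alpha_j^\mu\partial_{j\mu}+iV_j$, with the mass term included in $V_j$.
Let $\langle X\rangle_j$ be the average of $gXg^{-1}$ over the eight ordered
products $g$ of distinct matrices among $\alpha_j^1,\alpha_j^2,\alpha_j^3$.
These products form a group up to signs, so the average annihilates every
matrix that anticommutes with one of them. This applies to
$\alpha_j^\mu\alpha_j^\nu$ for $\mu\neq\nu$, so we may take
\begin{equation}
\nabla_{j\mu}=\langle\alpha_j^\mu L_j\rangle_j
=\partial_{j\mu}+i\langle\alpha_j^\mu V_j\rangle_j .
\label{dirac}
\end{equation}

Point (i) contradicts the statement in [7] that the consistent potentials
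\[
V_1=d_\mu\gamma_1^\mu\exp\bigl(2i\gamma_1^5\,c_\nu(x_2-x_1)^\nu\bigr),\qquad
V_2=m_2\gamma_2^0+\gamma_1^5\,c_\nu\alpha_2^\nu ,
\]
with constants $d_\mu$ and real constants $c_\nu$, are interacting. This case
can be checked by hand. The matrix $\gamma_1^5$ commutes with all
$\alpha_j^\mu$ and anticommutes with $\gamma_1^\mu$. The unitary
$G=\exp(-i\gamma_1^5c_\nu x_2^\nu)$ therefore gives
\[
\tilde V_1=d_\mu\gamma_1^\mu\exp(-2i\gamma_1^5c_\nu x_1^\nu),\qquad
\tilde V_2=m_2\gamma_2^0 .
\]
The example thus describes one particle in an external field and one free
particle.

\medskip
Second, let the $H_j$ be Hermitian. The $A_{j\mu}$ are then anti-Hermitian, so
$G$ is unitary and the $\tilde H_j$ are Hermitian. For the separated system,
\eqref{cc} becomes
\[
\sum_{I,J}\bigl[\tilde h_{jI}(x_j),\tilde h_{kJ}(x_k)\bigr]
(-i\partial_{\bx_j})^I(-i\partial_{\bx_k})^J=0 ,
\]
so each commutator in the sum vanishes. Let $\cM_j\subset\mathrm{End}(E)$ be
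the unital algebra generated by all values of all $\tilde h_{jI}$. Since $x_j$
and $x_k$ vary independently, $\cM_j$ commutes with $\cM_k$. The algebra
$\cM_j$ also contains the values of all derivatives of the $\tilde h_{jI}$.
Hence $\tilde H_j=\tilde H_j^\dagger$ implies $\cM_j\subset\cM_j^\dagger$, and
$\cM_j$ is a $*$-algebra.

Form the products $Q_1\cdots Q_n$, where $Q_j$ is a minimal central projection
of $\cM_j$. The ranges $E^\lambda$ of the nonzero products decompose $E$
orthogonally and are invariant under every $\cM_j$. On $E^\lambda$, the
algebra $\cM_j$ acts through the full matrix algebra $Q_j\cM_j$. A unital
$*$-representation of a full matrix algebra is a multiple of the defining one.
So $E^\lambda=E_1^\lambda\otimes E'$, where $\cM_1$ acts as
$\mathrm{End}(E_1^\lambda)\otimes1$ and the other algebras act on $E'$ only.
Repeating this on $E'$ gives \eqref{sum} and proves (ii).

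At equal times the transformed system has the Hamiltonian
$\bigoplus_\lambda\sum_jH_j^\lambda$, and $|\phi|^2=|\tilde\phi|^2$ pointwise.
The position statistics are therefore those of a mixture of non-interacting
systems. The particles share only the conserved label $\lambda$. For example,
with the Dirac potentials $V_1=(m+m'\gamma_2^5)\gamma_1^0$ and $V_2=0$, the
conserved chirality of the second particle selects the mass of the first.

\medskip
Third, we turn to the domain $\cS$. Each $o\in\cS$ is the centre of a product
of small balls contained in $\cS$, so the radial data at $o$ are defined. We
begin by showing that, under each of (a), (b) and (c), \emph{the radial data
at every point extend to real-analytic functions on all of $\R^4$}.

Assume (a), and put $\Phi_\mu=\sum_kA_{k\mu}$ and
$F_{j\mu\nu}=[\nabla_{j\mu},\nabla_{j\nu}]$. Let $C$ denote any of the matrix
functions $C_{jI}$ and $F_{j\mu\nu}$. By \eqref{mix} and the Jacobi identity,
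$C$ commutes with $\nabla_{k\nu}$ for $k\neq j$. By translation invariance,
the operator $\sum_k\partial_{k\nu}=\sum_k\nabla_{k\nu}-\Phi_\nu$ commutes
with $C$ and with $\nabla_{j\mu}$. Therefore
\begin{equation}
[\nabla_{j\mu},C]=[\Phi_\mu,C],\qquad[\nabla_{j\mu},\Phi_\nu]=F_{j\mu\nu}.
\label{closed}
\end{equation}
Conjugate by $G$, and move particle $j$ along $x_j=o_j+sy$ while the others
stay at $o_k$. By \eqref{rad}, $y^\mu\nabla_{j\mu}$ becomes $d/ds$. Since
$F_{j\mu\nu}$ is antisymmetric, the second equation in \eqref{closed} shows
that $G^{-1}y^\nu\Phi_\nu G$ is constant along this line. The first equation
then integrates to
\begin{equation}
\tilde C(o_j+y)=e^{y^\mu\Phi_\mu(o)}\,C(o)\,e^{-y^\mu\Phi_\mu(o)} .
\label{entire}
\end{equation}
Moreover, $y^\mu\tilde A_{j\mu}=0$ implies
$y^\mu\tilde F_{j\mu\nu}=(1+y^\mu\partial_{j\mu})\tilde A_{j\nu}$, so that
\begin{equation}
\tilde A_{j\nu}(o_j+y)=\int_0^1s\,y^\mu\tilde F_{j\mu\nu}(o_j+sy)\,ds .
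\label{fs}
\end{equation}
Formulas \eqref{entire} and \eqref{fs} provide the analytic extension.

For (b) and (c), fix $j$ and send the other particles away along the path
\[
o_k(s)=\bigl(o_k^0,\ \bo_j+s(\bo_k-\bo_j)\bigr),\qquad s\geq1,
\]
which stays in $\cS$. Let $O$ be the ball about $o_j$ of radius $\varepsilon$,
where $2\varepsilon<|\bo_k-\bo_j|-|o_k^0-o_j^0|$ for all $k\neq j$. For every
$s$, the slice $\{x_j\in\overline O,\ x_k=o_k(s)\text{ for }k\neq j\}$ has a
neighbourhood in $\cS$ that is a product of balls. The radial data of particle
$j$ at $o(s)$ are determined on $O$ by the restrictions of $A_{j\mu}$ and
$C_{jI}$ to this slice.

By the proof of (i), the restrictions to nearby slices are related by a gauge
transformation $U(x_j)$ on $O$. Their radial data are then conjugate by the
constant matrix $U(o_j)$. Covering $[1,s]$ by finitely many such steps, we
find that the radial data at $o$ and at $o(s)$ are conjugate on $O$ by a
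constant matrix $g_s$. This matrix is unitary in the Hermitian case.

Under (b), the radial data at $o(s)$ are analytic on a ball about $o_j$ whose
radius tends to infinity with $s$. So the radial data at $o$ extend
analytically to $\R^4$. Under (c), the functions $A_{j\mu}$ and $C_{jI}$ on
the slices converge in $C^1(\overline O)$ to constants $A_\mu^\infty$ and
$C_I^\infty$. The radial data at $o(s)$ thus converge to \eqref{data} formed
with these constants and with $G=\exp(-y^\mu A_\mu^\infty)$. This limit is
analytic on $\R^4$. The unitary matrices $g_s$ have a limit point as
$s\to\infty$, so the radial data at $o$ are conjugate to that limit. The
extension property is now established in all three cases.

Fix one point $o\in\cS$. Denote its extended radial data by $A'$ and $C'$, and
define $L_j'$ from them by \eqref{exp}. This system is separated. It is
consistent near $o$, hence on $\R^{4n}$ by the identity theorem. In the
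Hermitian case, the same reasoning shows that $A'$ is anti-Hermitian and the
$H'_j$ are Hermitian everywhere. By \eqref{exp}, we have $L_jG=GL_j'$ as soon
as $G$ solves
\begin{equation}
\partial_{j\mu}G=GA'_{j\mu}-A_{j\mu}G,\qquad C_{jI}G=GC'_{jI}
\qquad\text{for all }j,\mu,I.
\label{glue}
\end{equation}
Near $o$ there is a solution with $G(o)=1$, and we have to continue it to
$\cS$.

Let $B\subset\cS$ be a small product of balls about any point. Let $G_B$ be
its radial gauge transformation, and $A^B,C^B$ its radial data. The
substitution $G=G_BK$ turns \eqref{glue} into the same equations for $K$, with
$A,C$ replaced by $A^B,C^B$. All coefficients are now analytic. Given a
solution $K$ near some $z\in B$, integrate the first equation along the
segments from $z$. The result is analytic on $B$ and agrees with $K$ near $z$,
so it satisfies both equations on all of $B$. Thus every germ of a solution at
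a point of $B$ extends uniquely to $B$. It follows that solutions can be
continued along all paths in $\cS$, and that the result depends only on the
homotopy class of the path.

Scaling the times to zero retracts $\cS$ onto the configurations of $n$
distinct points in $\R^3$. That set is the complement of finitely many
subspaces of codimension three in $\R^{3n}$, so it is connected and simply
connected. Hence \eqref{glue} has a solution on all of $\cS$ with $G(o)=1$.
Along any path from $o$, it equals the parallel transport of $A$ times the
inverse of that of $A'$. It is therefore invertible, and unitary in the
Hermitian case. Applying the argument for (ii) to the $L_j'$ completes the
proof of (iii).

The potentials in [7] are only required to be of class $C^1$. For Dirac
particles this also suffices for (i), (ii) and (iii)(a), with $G$ of class
$C^1$. Indeed, \eqref{dirac} gives $A_{j\mu}$ and $C_{jI}$ of class $C^1$. The
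Jacobi identity for $F$ and the transformation law of the curvature under $G$
then hold in the sense of distributions, as one sees by mollifying $A$ and
$G$. These are the only steps that use further derivatives, and the relations
$[\nabla_{k\rho},F_{j\mu\nu}]=0$ and \eqref{closed} show that $F$ is itself of
class $C^1$.

\medskip
Furthermore, the assumptions in (iii) cannot simply be omitted. To prove (iv),
we let the first $q=n-1$ particles carry their chiralities around a cycle, and
we make the phase of that cycle depend on the position $z=x_n$ of the last
particle.

Choose a real function $\chi\in C_c^\infty(\R^4)$ that equals $\pi$ near $0$,
and let $\Sigma$ be the support of $d\chi$. Let $N$ be the open connected set
of points space-like to $0$. Every $z\neq0$ is time-like to some point of $N$.
Since $\Sigma$ is compact and avoids $0$, finitely many points of $N$ suffice
for all $z\in\Sigma$. Any two nearby points of $N$ are joined in $N$ by two
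time-like segments. Hence there is a closed polygon in $N$ with time-like
edges that has the chosen points among its vertices.

Subdivide the edges and displace the vertices slightly. For every sufficiently
large $q$, this yields distinct points $w_1,\ldots,w_{2q}\in N$ such that
$w_r$ is time-like to $w_{r+1}$ (indices modulo $2q$), and every point of
$\Sigma$ is time-like to some $w_r$. Choose real $\rho_r\in C_c^\infty(\R^4)$,
supported at points time-like to $w_r$, with $\sum_r\rho_r=1$ on $\Sigma$.
Then choose real $f_r\in C_c^\infty(\R^4)$ with $f_r(w_r)=1$ and with disjoint
supports, so small that
\begin{equation}
f_r(x)f_{r+1}(x')=0,\qquad f_r(x)\rho_r(x')=0
\qquad\text{for $x$ space-like to $x'$}.
\label{supp}
\end{equation}

Put $j(r)=r$ for $r\le q$ and $j(r)=r-q$ for $r>q$. Start from the sign vector
$(+,\ldots,+)$ of length $q$, and flip the entries $j(1),\ldots,j(2q)$ in
turn. Let $P_r$ project onto the joint eigenspace of
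$\gamma_1^5,\ldots,\gamma_q^5$ given by the sign vector after $r$ flips. Then
$P_0,\ldots,P_{2q-1}$ are mutually orthogonal and $P_{2q}=P_0$. Define
\[
B_r=\gamma^0_{j(r)}P_{r-1}\quad(r<2q),\qquad
B_{2q}=e^{i\chi(z)}\gamma_q^0P_{2q-1},
\]
so that $B_r=P_rB_rP_{r-1}$, and put
\[
a_\mu(z)=\sum_{r=1}^{2q-1}
\bigl(\rho_1(z)+\cdots+\rho_r(z)\bigr)\,\partial_\mu\chi(z)\,P_r .
\]
The potentials are
\begin{equation}
V_j=\sum_{r:\,j(r)=j}f_r(x_j)\,(B_r+B_r^\dagger)\quad(j\le q),\qquad
V_n=\alpha_n^\mu a_\mu(z).
\label{ex}
\end{equation}

These potentials are smooth, bounded and Hermitian, and $V_j$ commutes with
$\alpha_k^\mu$ for $k\neq j$. For distinct $j,k\le q$ one has
$[L_j,L_k]=-[V_j,V_k]$. The product of a term $r$ of $V_j$ and a term $r'$ of
$V_k$ vanishes by orthogonality unless $r'=r\pm1$. In that case it vanishes on
$\cS$ by \eqref{supp}. Next, $L_n=\alpha_n^\mu(\partial_{n\mu}+ia_\mu)$
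commutes with $\alpha_j^\nu\partial_{j\nu}$ for $j\le q$, and
\[
[\partial_{n\mu}+ia_\mu,\,B_r]=i\rho_r(z)\,\partial_\mu\chi(z)\,B_r
\qquad(r=1,\ldots,2q).
\]
For $r=2q$ this uses $\sum_r\rho_r=1$ on $\Sigma$. This identity, its adjoint
and \eqref{supp} give $[L_j,L_n]=0$ on $\cS$. So the system is consistent.

Suppose that some $G$ separates it. For $j\leq q$, the potential $V_j$
anticommutes with $\gamma_j^5$, which is a multiple of
$\alpha_j^1\alpha_j^2\alpha_j^3$. Hence \eqref{dirac} gives
$\langle\alpha_j^\mu L_j\rangle_j=\partial_{j\mu}$. Since
$\alpha_j^a=[L_j,x_j^a]$, both $\partial_{j\mu}$ and
$iV_j=L_j-\alpha_j^\mu\partial_{j\mu}$ are noncommutative polynomials in $L_j$
and the $x_j^a$. Conjugating by $G$, we find that $G^{-1}(\partial_{j\mu}G)$
and $G^{-1}V_jG$ depend on $x_j$ alone.

Take $z'=(0,\mathbf z')$ so far away that $\chi(z')=0$ and $z'$ is space-like
to all $w_r$. Let $Z$ be the set of $x=(x_1,\ldots,x_q)$ for which both
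$(x,0)$ and $(x,z')$ lie in $\cS$. Scaling the times to zero shows that $Z$ is
connected. Because $G^{-1}(\partial_{j\mu}G)$ is the same at $(x,0)$ and at
$(x,z')$, the matrix $g=G(x,z')G(x,0)^{-1}$ is constant on $Z$. Each $w_r$
occurs as the $j(r)$-th entry of a point of $Z$. Hence
$V_{j(r)}(w_r,z')=g\,V_{j(r)}(w_r,0)\,g^{-1}$ for every $r$, and the trace
\[
\tau(z)=\operatorname{tr}\bigl[V_{j(2q)}(w_{2q},z)\cdots V_{j(1)}(w_1,z)\bigr]
\]
takes the same value at $0$ and at $z'$.

On the other hand, $V_{j(r)}(w_r,z)=B_r+B_r^\dagger$. By the orthogonality of
the $P_r$, the product in the trace reduces to $B_{2q}\cdots B_1$. Each
$\gamma_j^0$ occurs twice in it, so it equals $e^{i\chi(z)}P_0$. Thus
$\tau(0)=-\operatorname{tr}P_0$ and $\tau(z')=\operatorname{tr}P_0\neq0$. This
contradiction proves (iv).

\medskip
To conclude, the conjecture of Petrat and Tumulka holds on $\R^{4n}$, and
locally on $\cS$, for any number of particles, any spin coupling and
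non-Hermitian potentials. Direct sums and tensor products, which [6] examined
as particular decompositions, together exhaust all Hermitian admissible
systems that are consistent on $\R^{4n}$. Globally on $\cS$ the conjecture
fails for large $n$; we have not determined the least such $n$. It holds there
under each of (a), (b) and (c). In particular, the theorem of [7] extends to
all $n$ and needs no Lorentz invariance.

It is essential in \eqref{ham} that $H_j$ differentiates only its own
particle. With $\mathbf p_j=-i\partial_{\bx_j}$, the operator
$\bx_1-(t_1-t_2)\mathbf p_1$ commutes with
$\partial_{t_1}+\frac i2\mathbf p_1^2$. Hence the pair
\[
H_1=\tfrac12\mathbf p_1^2,\qquad
H_2=\tfrac12\mathbf p_2^2+\bigl(\bx_1-(t_1-t_2)\mathbf p_1-\bx_2\bigr)^2
\]
is consistent, and at equal times it gives the harmonic interaction
$|\bx_1-\bx_2|^2$. Such momentum-dependent couplings lie outside the present
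results, as do contact interactions and particle creation. Models of these
kinds are discussed in [8] and the references given there.

\end{document}
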